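\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

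\title{Ribbon disks and slice genus of virtual and twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a virtual knot is ribbon if and only if it bounds a ribbon disk in a handlebody. It follows that a classical knot which is ribbon as a virtual knot is ribbon in the usual sense, which answers a question of Boden, Chrisman, and Gaudreau. It also follows that the slice-ribbon problem for virtual knots is equivalent to the slice-ribbon problem for knots in handlebodies.

Surfaces of genus one behave very differently from disks. We show that every strongly negative amphichiral knot has slice genus at most one as a twisted knot. We then use Casson--Gordon signatures to bound the virtual topological slice genus of classical knots. Together these results produce classical knots whose twisted slice genus is one and whose virtual and classical topological slice genera are arbitrarily large.
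\end{abstract}

\maketitle

\section*{Introduction}

Virtual knots are knots in thickened oriented surfaces up to stable equivalence \cite{CKS}, and allowing the surfaces to be non-orientable leads to the twisted knots of Bourgoin \cite{Bourgoin}. Each enlargement of the category gives a classical knot more surfaces to bound. Boden and Nagel \cite{BN} showed that this does not change which classical knots are slice. Two natural problems lie just beyond their theorem, and both are discussed by Boden, Chrisman, and Gaudreau in \cite{BCG}.

The first concerns ribbon knots. A virtual knot is \emph{ribbon} if it is concordant to the unknot using saddles and deaths but no births. The problem of whether all slice virtual knots are ribbon appears in \cite[\S 8.2]{FIKM} and \cite[\S 1.2]{BCG}. Since the bands of a virtual ribbon disk may have virtual crossings, it is pointed out in \cite{BCG} that the following could have a positive answer, and a weakening of Fox's slice-ribbon question is proposed on that basis.

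\begin{question}
Is there a classical knot which is virtually ribbon but not ribbon?
\end{question}

The answer is no (Corollary \ref{cor:classical}), so the proposed weakening is equivalent to Fox's question. This is the genus zero case of Theorem \ref{thm:handlebody}, which states that a knot in $\Si\times I$ represents a ribbon virtual knot exactly when it is ribbon in some handlebody bounded by $\Si$, and similarly for slice knots. In Theorem \ref{thm:equivalence} we deduce that all slice virtual knots are ribbon if and only if the slice-ribbon conjecture holds for knots in every handlebody. In particular, a positive answer for virtual \emph{knots} would prove the conjecture for all classical \emph{links} with unknotted components.

The second problem is whether enlarging the category can lower the slice genus. It was raised for virtual knots by Dye, Kaestner, and Kauffman \cite{DKK}, and it is conjectured in \cite{BCG} that the genus does not change. Klug and Ruppik \cite{KR} ask the equivalent question for local knots in oriented $3$-manifolds; see also \cite{PWY}. We show that for twisted knots the genus can drop as far as the Boden--Nagel theorem permits. Theorem \ref{thm:torus} states that every strongly negative amphichiral knot bounds a smooth punctured torus in the twisted category. Theorem \ref{thm:examples} states that, for every $g$, there is a classical knot $K$ with
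\[
g_t(K)=1 \qquad\text{and}\qquad g_4^{\rm top}(K)\geq g_s^{\rm top}(K)>g,
\]
where $g_t$ is the twisted slice genus and $g_s^{\rm top}$ is the virtual topological slice genus. These knots have order two in the concordance group, so the lower bound cannot come from additive invariants such as the signatures of \cite{BCG} or the Rasmussen invariant of \cite{DKK}. We obtain it by extending a Casson--Gordon genus bound to the virtual setting (Theorem \ref{thm:CG}).

We should be clear about what is not proved. We do not decide whether slice virtual knots are ribbon; we identify that problem with a classical one. Our genus one surfaces need a non-orientable $3$-manifold, and they are not counterexamples to the conjecture in \cite{BCG}.

Several ideas are borrowed from earlier work. Lifting a disk to a covering space is the method of \cite{BN} and \cite[Proposition 2.9]{NOPP}. Chrisman and Kaestner \cite{CK} observed that a ribbon knot in a thickened surface gives a ribbon virtual knot. The quotient construction in Section \ref{sec:twisted} is a variant of the one Kawauchi used to show that strongly negative amphichiral knots are rationally slice \cite{Kawauchi}. Klug and Ruppik \cite{KR} lower the genus in a non-orientable $4$-manifold by mirroring a summand of the knot, but that is impossible here because our $4$-manifolds are oriented. Theorem \ref{thm:CG} is modeled on Gilmer's bound \cite{Gilmer}, and our examples are essentially those of Miller \cite{Miller}, who proved that they have large classical slice genus.

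The paper is arranged as follows. Section \ref{sec:prelim} contains the definitions and a lemma on covers of $3$-manifolds. Section \ref{sec:ribbon} treats ribbon virtual knots, Section \ref{sec:twisted} constructs the tori, and Section \ref{sec:CG} proves the lower bound and gives the examples.

Notation: We write $I=[0,1]$, and $g_4$ and $g_4^{\rm top}$ for the smooth and topological slice genera of a classical knot. Handlebodies are orientable, and the $3$-ball counts as one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Virtual knot concordance}
By \cite{CKS}, Gauss diagrams up to Reidemeister moves correspond to links in thickened surfaces $\Si\times I$ up to stable equivalence. Here $\Si$ is closed, oriented, and possibly disconnected. Stable equivalence is generated by isotopy, orientation-preserving diffeomorphisms of $\Si$, surgery on $\Si$ away from the projection of the link, and adding or deleting a component of $\Si$ that carries no part of the link.

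A \emph{filling} of $\Si$ is a compact oriented $3$-manifold $W$ with $\partial W=\Si$. The \emph{virtual slice genus} $g_s(K)$ of $K\subset\Si\times I$ is the least genus of a smooth connected oriented surface in $W\times I$ with boundary $K$, over all fillings $W$. Locally flat surfaces define $g_s^{\rm top}(K)$. These numbers depend only on the virtual knot, and $g_s$ agrees with the genus defined by births, deaths, and saddles on Gauss diagrams \cite{CKS, Turaev, BCG}. The virtual knot is \emph{slice} if $g_s(K)=0$. It is \emph{ribbon} if it can be turned into the empty link by Reidemeister moves, $s$ saddles, and $s+1$ deaths, for some $s\geq0$.

\begin{definition}
Let $N$ be a compact oriented $3$-manifold. A knot $K\subset\Int N$ is \emph{slice in $N$} if $K\times\{0\}$ bounds a smooth properly embedded disk $\De\subset \Int N\times[0,1)$. It is \emph{ribbon in $N$} if $\De$ can be chosen so that the projection to $[0,1)$ is a Morse function with no interior local minima.
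\end{definition}

The levels of a ribbon disk form a movie in $N$ made of isotopies, saddles, and deaths. For $N=B^3$ we recover the classical notions.

If $N$ is a filling of $\Si$, we identify $\Si\times I$ with a collar in $N$, with $\Si\times\{1\}=\partial N$. The copy of this collar in $N\times\{0\}$ is isotopic in $\partial(N\times I)$ to $\partial N\times I$. Therefore $K\subset\Si\times I$ is slice as a virtual knot if and only if it is slice in some filling of $\Si$.

\subsection{Twisted slice genus}
For any compact manifold $W$, let $W\tw I$ be the $I$-bundle over $W$ associated to the orientation character. Its total space is orientable, and it is $W\times I$ when $W$ is orientable. Twisted knots are knots in $\Si\tw I$ up to stable equivalence \cite{Bourgoin}, and the definition of slice genus carries over to them. We only need it for classical knots.

\begin{definition}
The \emph{twisted slice genus} $g_t(K)$ of a classical knot $K\subset S^2\times I$ is the least genus of a smooth connected oriented surface in $W\tw I$ with boundary $K$, where $W$ ranges over all compact $3$-manifolds with $\partial W=S^2$, orientable or not.
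\end{definition}

Clearly $g_t(K)\leq g_s(K)\leq g_4(K)$. A disk in $W\tw I$ lifts to the orientation cover of $W$, whose other boundary sphere can be capped off. Hence
\begin{equation}\label{eq:zero}
g_t(K)=0\quad\Longrightarrow\quad g_s(K)=0,
\end{equation}
and in that case $K$ is slice by \cite{BN}.

It is convenient to close these surfaces up. Given $F\subset W\tw I$ with boundary $K$, put $M=W\cup B^3$ and cone off $K$ in a $4$-ball in the interior of $M\tw I$. The result is a closed surface of the same genus with one \emph{singular point of type $K$}.

Conversely, suppose that a closed oriented surface in the interior of $M\tw I$ is smooth apart from one singular point of type $K$. Its projection to $M$ misses some ball $B$. Remove $B\times I$, a small $4$-ball around the singular point, and a neighborhood of an arc joining the two that misses the surface. What remains is $(M\sm\Int B)\tw I$, and it contains a smooth surface of the same genus bounded by $K\subset\partial B\times I$. Mirror images and reversals do not affect any of our genera, so we will not keep track of them in these identifications.

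\subsection{Covers with finitely generated fundamental group}
We use the following form of the tameness theorem. \emph{If $P$ is a compact oriented irreducible $3$-manifold, then every connected cover of $\Int P$ with finitely generated fundamental group is homeomorphic to the interior of a compact $3$-manifold.} This is Simon's conjecture. It follows from geometrization and the work of Agol and Calegari--Gabai \cite{Agol, CalG}, as explained in \cite[\S 9]{Canary}.

\begin{lemma}\label{lem:engulf}
Let $W$ be a compact connected oriented $3$-manifold, and let $\widehat W$ be a connected cover of $\Int W$ with finitely generated fundamental group. Then every compact set $C\subset\widehat W$ lies in the interior of a compact connected submanifold $Q$ for which $\pi_1(Q)\to\pi_1(\widehat W)$ is an isomorphism.
\end{lemma}

\begin{proof}
Cut $W$ along finitely many spheres into pieces that become irreducible when their boundary spheres are capped off. The lifted spheres cut $\widehat W$ into pieces $P_v$, indexed by the vertices of a dual graph. Each $P_v$ is the complement of a locally finite family of disjoint balls in a cover $P_v^*$ of the interior of a compact irreducible manifold.

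The group $\pi_1(\widehat W)$ is the free product of the groups $\pi_1(P_v^*)$ and the fundamental group of the graph. So all these groups are finitely generated, and almost all are trivial. Choose a finite connected subgraph $T$ that carries the fundamental group of the graph, contains every $v$ with $\pi_1(P_v^*)\neq1$, and contains every piece and sphere meeting $C$.

For $v\in T$, tameness gives a compact submanifold $Q_v\subset P_v^*$, with the same fundamental group, whose interior contains $C\cap P_v$ and the balls corresponding to edges of $T$. Push $\partial Q_v$ off the finitely many other balls that it meets. Now delete from $Q_v$ the open balls corresponding to edges of $T$, and small open neighborhoods of the other balls in $Q_v$. The union $Q$ of the resulting manifolds has the required properties by van Kampen's theorem.
\end{proof}

\section{Ribbon virtual knots}\label{sec:ribbon}

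In this section we convert a virtual ribbon disk into a ribbon disk in a single $3$-manifold, and then replace that manifold by a handlebody. The main results are Theorems \ref{thm:handlebody} and \ref{thm:equivalence}.

\subsection{From Gauss diagrams to \texorpdfstring{$3$}{3}-manifolds}
The key observation is that stabilization and destabilization can both be carried out by \emph{enlarging} a filling. Anything already constructed inside the filling is therefore left intact.

\begin{lemma}\label{lem:stable}
Suppose that $L\subset\Si\times I$ and $L'\subset\Si'\times I$ are stably equivalent, and let $N$ be a filling of $\Si$. Then $N$ embeds, preserving orientation, in a filling $N'$ of $\Si'$ in which $L$ is isotopic to $L'$.
\end{lemma}

\begin{proof}
It is enough to consider one move. Isotopies and diffeomorphisms need no change to $N$. To add an empty component to $\Si$, add a disjoint handlebody to $N$. To delete one, cap it off with a handlebody.

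Suppose that $\Si'$ is obtained by surgery on $\Si$ along two disks or along an annulus. Attach the corresponding $1$-handle or $2$-handle to $\partial N=\Si\times\{1\}$, and call the result $N'$. Then $\partial N'=\Si'$. The link $L$ lies in $S\times I$, where $S\subset\Si\cap\Si'$ is a compact subsurface disjoint from the surgery. Thus $S\times I$ is a collar on $S$ in $N'$, and by uniqueness of collars it is isotopic to the restriction of a collar on $\Si'$. This isotopy takes $L$ to $L'$.
\end{proof}

\begin{lemma}\label{lem:filling}
If $K\subset\Si\times I$ represents a ribbon virtual knot, then $K$ is ribbon in some filling of $\Si$.
\end{lemma}

\begin{proof}
We prove the following by induction on $s+d$. If a virtual link can be turned into the empty link by Reidemeister moves, $s$ saddles, and $d$ deaths, then each of its representatives can be turned into the empty link, inside some filling, by isotopies, $s$ saddles, and $d$ deaths. By Lemma \ref{lem:stable}, it suffices to check this for one representative. The case $s+d=0$ is trivial.

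Let the first saddle or death take a Gauss diagram $D$ to $D_1$. For a saddle, represent $D$ by a link $L$ on a surface, and add a handle joining the two feet of the saddle. The saddle is then a band move along this handle, and it produces a representative $L_1$ of $D_1$ in the same thickened surface. For a death, represent $D$ by the union $L$ of a representative $L_1$ of $D_1$ and a small split unknot. In both cases induction gives a filling containing a movie for $L_1$, and we precede that movie by the move from $L$ to $L_1$.

When we start from a knot and $d=s+1$, the trace of the movie is connected because there are no births. It has Euler characteristic one, so it is a disk.
\end{proof}

\subsection{Passing to a handlebody}
We first recall a standard fact.

\begin{lemma}\label{lem:onto}
Let $H$ be a compact connected oriented $3$-manifold with non-empty connected boundary. If $\pi_1(\partial H)\to\pi_1(H)$ is onto, then $H$ is a handlebody.
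\end{lemma}

\begin{proof}
Use induction on the genus of $\partial H$. If the map is injective, then so is the map on $H_1$, and duality forces $\partial H$ to be a sphere. In that case $H$ is a ball by the Poincar\'e conjecture. Otherwise the loop theorem gives a compressing disk. It separates $H$ whenever its boundary separates $\partial H$, since $H_1(\partial H)\to H_1(H)$ is onto. Cutting along it splits $\pi_1(H)$ and the image of $\pi_1(\partial H)$ compatibly as free products, so the resulting pieces satisfy the hypothesis.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $\Si$ is connected and that $K\subset\Si\times I$ is slice (respectively, ribbon) in a filling $N$. Then $K$ is slice (respectively, ribbon) in a filling which is a handlebody.
\end{lemma}

\begin{proof}
We may assume that $N$ is connected. Attach an open collar $\Si\times[1,2)$ to $N$, and let $\widehat N$ be the cover of the result corresponding to the image of $\pi_1(\Si)$. Then $\Si\times[0,2)$ lifts homeomorphically to $\widehat N$. Being simply connected, the disk $\De$ lifts to an embedded disk $\widehat\De\subset\widehat N\times I$ whose boundary is the copy of $K$ in this lift. The height function on the disk is unchanged.

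Apply Lemma \ref{lem:engulf} to the union of the lifted $\Si\times I$ and the projection of $\widehat\De$. We get a compact submanifold $Q$ such that $\pi_1(\Si)\to\pi_1(Q)$ is onto. Let $Q_0$ be the complement in $Q$ of the lifted $\Si\times(1,2)$. Collapsing $\Si\times[1,2)$ to $\Si\times\{1\}$ retracts $Q$ onto $Q_0$, so $\pi_1(\Si)\to\pi_1(Q_0)$ is onto as well. Moreover, $\Si$ is a component of $\partial Q_0$ and $\widehat\De\subset Q_0\times I$.

Cap off the other components of $\partial Q_0$ with handlebodies. This only adds relations to the fundamental group, so the result is a handlebody by Lemma \ref{lem:onto}.
\end{proof}

\begin{theorem}\label{thm:handlebody}
Let $K\subset\Si\times I$ be any representative of a virtual knot, with $\Si$ connected. The virtual knot is ribbon if and only if $K$ is ribbon in some handlebody filling $\Si$. It is slice if and only if $K$ is slice in some handlebody filling $\Si$.
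\end{theorem}

\begin{proof}
The statement about slice knots is Lemma \ref{lem:reduce}. For ribbon knots, one direction follows from Lemmas \ref{lem:filling} and \ref{lem:reduce}.

For the other, let $\De\subset H\times I$ be a ribbon disk for $K$ in a handlebody $H$. Choose a spine $\Ga$ of $H$ outside the collar, so that $H\sm\Ga$ is an open-ended collar on $\Si$. After a perturbation, $\De$ meets $\Ga\times I$ transversely in finitely many points. We may assume that these lie over the interiors of edges and at distinct regular levels. Apart from those levels the movie takes place in a thickening of $\Si$, where it consists of Reidemeister moves, saddles, and deaths.

At each exceptional level a strand passes through an edge of $\Ga$, changing a link $L$ into a link $L'$. Then $L$ is a band sum of $L'$ with a small meridian circle $m$ of that edge. We replace the passage by the saddle that takes $L$ to $L'\cup m$. Next we slide $m$ to a nearby point of the edge which the rest of the movie does not meet. Such points exist because $\De\cap(\Ga\times I)$ is finite. Finally we shrink $m$ until it is disjoint from the rest of the movie, and leave it there.

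The new movie avoids $\Ga$ and has no births. It ends with a union of meridians of $\Ga$, one for each added saddle. These circles are isotopic to disjoint simple closed curves in a single level of $\Si\times I$, so their Gauss diagram has no chords, and we remove each of them by a death. We have added as many deaths as saddles, so the virtual knot is ribbon.
\end{proof}

Taking $\Si=S^2$ answers the question in the introduction.

\begin{corollary}\label{cor:classical}
A classical knot is ribbon as a virtual knot if and only if it is ribbon as a classical knot.
\end{corollary}

\subsection{The slice-ribbon problem}
Theorem \ref{thm:handlebody} does not tell us which handlebody occurs. To control this we use a theorem of Lee \cite{Lee}: for every $n\geq2$ there is a word $v_n$ in $n$ letters such that, for elements $y_1,\dots,y_n$ of a non-abelian free group of finite rank, $v_n(y_1,\dots,y_n)=1$ if and only if $y_1,\dots,y_n$ generate a cyclic subgroup.

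\begin{lemma}\label{lem:test}
For every handlebody $H$ with boundary $\Si$, there is an element $\gamma$ in the kernel of $\pi_1(\Si)\to\pi_1(H)$ with the following property. If $\gamma$ is trivial in a handlebody $H'$ filling $\Si$, then the identity of $\Si$ extends to a diffeomorphism $H\to H'$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_h$ be a complete system of meridians of $H$. If they are all null-homotopic in $H'$, then they bound disjoint disks cutting $H'$ into a ball, and the identity extends. So for $h=0$ take $\gamma=1$, and for $h=1$ take $\gamma=m_1$.

For $h\geq2$, let $x_1,\dots,x_{2h}$ generate $\pi_1(\Si)$, and let $\gamma$ be Lee's word evaluated on the list of all the elements $m_i$ and $x_jm_ix_j^{-1}$. If $\gamma$ is trivial in the free group $\pi_1(H')$, then $m_i$ commutes there with $x_jm_ix_j^{-1}$ for all $i,j$. Maximal cyclic subgroups of a free group are malnormal. So if some $m_i$ were non-trivial in $\pi_1(H')$, then all the $x_j$ would lie in one cyclic subgroup. This is impossible, since they generate a free group of rank $h$.
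\end{proof}

\begin{theorem}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every slice virtual knot is ribbon.
\item[(ii)] For every handlebody $H$, every knot that is slice in $H$ is ribbon in $H$.
\end{enumerate}
They imply that every slice classical knot is ribbon, and that every slice classical link with unknotted components is ribbon.
\end{theorem}

\begin{proof}
Theorem \ref{thm:handlebody} shows that (ii) implies (i). Assume (i), and let $K$ be slice in $H$. Isotope $K$ off a spine $\Ga$ and into the collar $\Si\times I$. Since $K$ is null-homotopic in $H$, its class in $\pi_1(\Si)$ lies in the normal closure of the meridians. Pushing a finger of $K$ through an edge of $\Ga$ multiplies this class by any chosen conjugate of a meridian or its inverse. Hence, after an isotopy in $H$, we may assume that $K\subset\Si\times I$ represents the element $\gamma$ of Lemma \ref{lem:test}.

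This knot is slice as a virtual knot, so it is ribbon by (i). By Theorem \ref{thm:handlebody} it is ribbon in some handlebody $H'$. Then $\gamma$ is trivial in $H'$, so $H'$ is diffeomorphic to $H$ relative to the collar. This proves (ii).

Classical knots are the case $H=B^3$. Let $L=L_1\cup\dots\cup L_n\subset B^3$ be a link with unknotted components that bounds disjoint slice disks. Attach $1$-handles $h_2,\dots,h_n$ to $B^3$ to form $H$. Join $L_1$ to each $L_i$ by a band that runs once over $h_i$. The resulting knot $K$ is slice in $H$, and so it is ribbon in $H$. The lifts of a ribbon disk to the universal cover of $H$ are disjoint ribbon disks, and every compact subset of this cover lies in a ball. Thus every finite union of lifts of $K$ is a classical ribbon link.

The universal cover is a tree of balls, each containing a copy of $L$. Fix one ball, and take the $n$ lifts of $K$ that contain the components of $L$ in that ball. In any other ball, these lifts contain at most one component of the copy of $L$. An unknot joined to the boundary of a ball by a single band is a trivial one-string tangle. So, working inward from the leaves of the tree, we can retract all the bands. The link formed by the $n$ lifts is therefore isotopic to $L$, and $L$ is ribbon.
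\end{proof}

\section{The twisted slice genus of amphichiral knots}\label{sec:twisted}

Let $\tau$ be the involution $x\mapsto-x$ of $S^3=\RR^3\cup\{\infty\}$. A knot is \emph{strongly negative amphichiral} if it can be placed so that it is invariant under $\tau$ and passes through the two fixed points. Then $\tau$ reverses the orientations of both $S^3$ and the knot.

Rotations commute with $\tau$. So after an equivariant isotopy we may assume that the knot agrees with the oriented first coordinate axis outside a spherical shell centered at $0$. By nesting such shells, we see that a connected sum of strongly negative amphichiral knots is again strongly negative amphichiral.

\begin{theorem}\label{thm:torus}
If $K$ is strongly negative amphichiral, then $g_t(K)\leq1$.
\end{theorem}

\begin{proof}
Write $S^4=\{(x,a,b)\in\RR^3\times\RR\times\RR : |x|^2+a^2+b^2=1\}$. Identify $S^3$ with the equator $b=0$, so that $\tau(x,a)=(-x,a)$. Near the fixed points, $K$ agrees with the oriented great circle on which $x\in\RR e_1$.

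Let $S\subset S^4$ be the suspension of $K$. It is a $2$-sphere that is smooth except at the poles $b=\pm1$. Consider the involution
\[
T(x,a,b)=(-x,a,-b).
\]
It preserves $S$ and exchanges the two singular points. It reverses both $K$ and the suspension coordinate, so it preserves the orientation of $S$. Its fixed points are $(0,\pm1,0)$, and near them $S$ agrees with the oriented great $2$-sphere on which $x\in\RR e_1$.

Now use $a$ as the height function in place of $b$. For $c<1$ close to $1$, the region $|a|\leq c$ is $S^3\times[-c,c]$, and $T$ acts on it by the antipodal map on the first factor. The quotient is $\RP^3\times[-c,c]$. The image of the part of $S$ in this region is an oriented annulus $A$ with exactly one singular point, of type $K$. Near both ends, $A$ agrees with the oriented product $\ell\times[-c,c]$, where $\ell$ is a projective line. Identifying the two ends gives a torus in $\RP^3\times S^1$ with one singular point of type $K$.

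By general position, we may assume that this torus misses $\{\mathrm{pt}\}\times S^1$. The complement of an open ball in $\RP^3$ is $\RP^2\tw I$, so the torus lies in the interior of
\[
(\RP^2\tw I)\times S^1=(\RP^2\times S^1)\tw I.
\]
As explained in Section \ref{sec:prelim}, it follows that $K$ bounds a smooth punctured torus in $W\tw I$, where $W$ is the complement of an open ball in $\RP^2\times S^1$.
\end{proof}

\begin{remark}
Moving the singular point of $A$ to one end shows that $\ell\,\#\,K$ is smoothly concordant to $\ell$ in $\RP^3\times I$. Friedl, Nagel, Orson, and Powell \cite{FNOP} ask when the classical concordance group acts freely, by local knotting, on concordance classes in a $3$-manifold. We see that the action is not free for the non-trivial homotopy class in $\RP^3$, although this class has no dual sphere.
\end{remark}

\section{Casson--Gordon signatures and the virtual slice genus}\label{sec:CG}

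In this section we show that Theorem \ref{thm:torus} has no analogue for virtual knots. There are two difficulties in adapting the argument of Casson--Gordon and Gilmer \cite{CG, Gilmer} to a surface in $M\times I$. The two copies of $M$ in the boundary have homology of their own, and they contribute signature defects. These defects need not agree, since the surface may be homologically essential. We control the homology with Lemma \ref{lem:engulf}, and we cancel the defects by averaging.

\subsection{Dihedral signatures}
For a closed oriented $3$-manifold $Y$ and a unitary representation $\al$ of its fundamental group, let $\rho(Y,\al)$ be the Atiyah--Patodi--Singer invariant \cite{APS}. It is additive under disjoint union and direct sum. If $\al$ extends over a compact oriented $4$-manifold $X$, then
\begin{equation}\label{eq:APS}
\rho(\partial X,\al)=\sig_\al(X)-\dim(\al)\,\sig(X).
\end{equation}
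As is usual in Casson--Gordon theory, we apply this formula to topological $4$-manifolds. For zero surgery on a knot $J$ and the character sending the meridian to $\omega$, the invariant is the Tristram--Levine signature $\si_J(\omega)$, up to a universal sign that will not matter.

Fix an odd prime $p$, and let $\La=\ZZ_{(p)}$ be the localization of $\ZZ$ at $p$. We identify $\QQ/\La$ with $\ZZ[1/p]/\ZZ$. Let $X$ be a compact connected manifold with a homomorphism $\psi\co\pi_1(X)\to\ZZ$, and let $\La_-$ be the local system on which $\gamma$ acts by $(-1)^{\psi(\gamma)}$. A homomorphism $\chi\co H_1(X;\La_-)\to\QQ/\La$ is the same thing as a class in $H^1(X;(\QQ/\La)_-)$. Represent it by a cocycle $c\co\pi_1(X)\to\ZZ[1/p]/\ZZ$. For $w\in S^1$, define
\[
\al_{\chi,w}(\gamma)=w^{\psi(\gamma)}
\begin{bmatrix}e^{2\pi i c(\gamma)}&0\\0&e^{-2\pi i c(\gamma)}\end{bmatrix}
\begin{bmatrix}0&1\\1&0\end{bmatrix}^{\psi(\gamma)}.
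\]
Up to conjugacy, this unitary representation is independent of the choice of $c$. If $\chi=0$, it is conjugate to $w^\psi\oplus(-w)^\psi$.

In general $\al_{\chi,w}$ factors through a group $\ZZ/q\rtimes\ZZ$, with $q$ a power of $p$. The third bordism group of this group is finite. So for a closed $3$-manifold $Y$, equation \eqref{eq:APS} shows that $\rho(Y,\al_{\chi,w})$ is a step function of $w$.

Let $K$ be a classical knot with exterior $E_K$, and let $F_g$ be a once-punctured surface of genus $g$. Set
\[
Y_g(K)=E_K\cup(F_g\times S^1),
\]
where $\partial F_g$ is glued to the longitude and $S^1$ to the meridian. Let $\psi$ send the meridian to $1$ and vanish on $\pi_1(F_g)$. Since $2$ is invertible in $\La$, the circle has trivial $\La_-$-homology. Hence $H_1(Y_g(K);\La_-)=H_1(E_K;\La_-)$, and this is the $p$-primary part $A(K)$ of the first homology of the double branched cover of $K$. It carries the usual nonsingular linking form. For $\chi\co A(K)\to\QQ/\La$, define
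\[
\si_g(K,\chi)=\int_{S^1}\rho\bigl(Y_g(K),\al_{\chi,w}\bigr)\,dw,
\]
where $dw$ has total mass one.

\subsection{The genus bound}
We have made no attempt to optimize the constants in the next theorem.

\begin{theorem}\label{thm:CG}
Let $K$ be a classical knot with $A(K)\cong(\ZZ/p)^n$. If $g_s^{\rm top}(K)\leq g$ and $n>12g$, then there is a non-zero $\chi\co A(K)\to\QQ/\La$ such that $|\si_g(K,\chi)|\leq4g$.
\end{theorem}

We set up some notation and prove two lemmas before giving the proof.

After adding trivial handles if necessary, we have a closed connected oriented $3$-manifold $M$ and a closed surface $F\subset M\times I$ of genus $g$ which is locally flat apart from one singular point of type $K$. Lift $F$ to the cover of $M$ corresponding to the image of $\pi_1(F)$. By Lemma \ref{lem:engulf}, the projection of the lift lies in a compact submanifold whose fundamental group has $2g$ generators. Cap off the boundary of this submanifold with handlebodies, and use the result in place of $M$. \emph{From now on, $\pi_1(M)$ is generated by $2g$ elements.}

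Let $V$ be the union of a $4$-ball around the singular point and a normal disk bundle of the rest of $F$, which exists by \cite[\S 9.3]{FQ}. Put $X=(M\times I)\sm\Int V$ and $M_j=M\times\{j\}$. Since $H_*(M\times I,M_1)=0$, excision and duality give
\begin{equation}\label{eq:homology}
H_i(X,M_1)\cong H_{i+1}(V,\partial V)\cong H^{3-i}(F).
\end{equation}
In particular $H_1(X,M_1)\cong\ZZ$ is generated by the meridian, and $H_2(X,M_1)\cong\ZZ^{2g}$.

Let $\phi\in H^1(X)$ take the value $1$ on the meridian and vanish on $M_1$. Let $u\in H^1(M)$ be its restriction to $M_0$. Pull $u$ back to $X$ by the projection to $M$, and set $\psi=\phi+u$. Then $\psi$ takes the value $1$ on the meridian, and
\begin{equation}\label{eq:ends}
\psi|_{M_1}=u,\qquad \psi|_{M_0}=2u.
\end{equation}
Trivialize the normal bundle so that $\psi$ vanishes on the push-off of the punctured surface. The boundary of this push-off is then the longitude of $K$. Thus $\partial V$, with the restriction of $\psi$, is the manifold $Y=Y_g(K)$, and $\partial X=M_1\sqcup-M_0\sqcup\pm Y$.

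\begin{lemma}\label{lem:character}
There is a homomorphism $\chi\co H_1(X;\La_-)\to\QQ/\La$ which vanishes on $H_1(M_0;\La_-)$ and $H_1(M_1;\La_-)$, but not on $A(K)=H_1(Y;\La_-)$.
\end{lemma}

\begin{proof}
We use $\La_-$ coefficients unless others are shown. The sign-twisted integral chain complex reduces modulo $2$ to the untwisted one. So by \eqref{eq:homology}, the rank of $H_2(X)$ is at most
\[
\dim H_2(X;\FF_2)\leq\dim H_2(M;\FF_2)+2g\leq4g.
\]
By duality, $H_2(X,\partial X)$ has the same rank.

Let $\iota\co A(K)\to H_1(X)$ be induced by inclusion, with kernel $P$. Let $U\subset H_2(X,\partial X)$ be the preimage of $A(K)$ under the boundary map, so that $\partial U=P$. Let $P_0\subset P$ be the image of the torsion submodule of $U$. Modulo torsion, $U$ is free of rank at most $4g$, and therefore $\dim P-\dim P_0\leq4g$.

If $z\in U$ is torsion and $y\in P$, then the linking number of $\partial z$ and $y$ in $\partial X$ is, up to sign, the linking number of $z$ and $\iota(y)=0$ in $X$. Hence $P_0$ and $P$ are orthogonal in $A(K)$, and $\dim P_0+\dim P\leq n$. Adding the two inequalities gives $\dim P\leq n/2+2g$, so that
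\[
\dim\iota(A(K))\geq n/2-2g>4g.
\]

Each $H_1(M_j)$ is a subquotient of $\La^{2g}$. Their images therefore generate a submodule $B\subset H_1(X)$ with at most $4g$ generators. Since $\La$ is a principal ideal domain, every submodule of $B$ also has at most $4g$ generators, and $\iota(A(K))$ is not contained in $B$. Homomorphisms to $\QQ/\La$ separate the points of the finitely generated module $H_1(X)/B$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:signature}
For this $\chi$ and every transcendental $w\in S^1$, we have $|\sig_{\al_{\chi,w}}(X)|\leq4g$.
\end{lemma}

\begin{proof}
The twisted intersection form factors through $H_2(X,M_1;\al_{\chi,w})$, so it is enough to bound the dimension of this space. It is computed by a finite free chain complex over $\ZZ[\zeta][t^{\pm1}]$, evaluated at $t=w$, where $\zeta$ is a root of unity of $p$-power order.

The dimension of homology cannot decrease under specialization. Reduce modulo the prime $(1-\zeta)$. Since $p$ is odd, the representation becomes $t^\psi\oplus(-t)^\psi$ over $\FF_p[t^{\pm1}]$. Now specialize the first summand at $t=1$ and the second at $t=-1$. Each gives the untwisted complex of $(X,M_1)$ over $\FF_p$, whose second homology has dimension $2g$ by \eqref{eq:homology}.
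\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CG}]
Take $\chi$ from Lemma \ref{lem:character}, and put $f(w)=\rho(M,w^u)$. This is a step function, because $M$ bounds over $\ZZ$. Since $\chi$ vanishes on both ends, \eqref{eq:ends} gives
\[
\rho(M_1,\al_{\chi,w})=f(w)+f(-w),\qquad \rho(M_0,\al_{\chi,w})=2f(w^2).
\]
These two functions have the same integral over $S^1$. Also $\sig(X)=0$, because $X$ embeds in $M\times I$, whose intersection form vanishes. Integrating \eqref{eq:APS} and applying Lemma \ref{lem:signature}, we obtain
\[
|\si_g(K,\chi|_{A(K)})|=\left|\int_{S^1}\sig_{\al_{\chi,w}}(X)\,dw\right|\leq4g. \qedhere
\]
\end{proof}

\subsection{Examples}
We now combine Theorems \ref{thm:torus} and \ref{thm:CG}, using satellites of the figure-eight knot as in \cite{Miller}.

\begin{theorem}\label{thm:examples}
For every $g\geq0$ there is a classical knot $K$ with $g_t(K)=1$ and $g_s^{\rm top}(K)>g$.
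\end{theorem}

\begin{proof}
Let $E$ be the figure-eight knot in strongly negative amphichiral position. Take $p=5$, so that $A(E)\cong\ZZ/5$. Let $\mu$ be a meridian, and choose an element $\gamma$ of the commutator subgroup of the knot group that generates $A(E)$. The commutator $[\mu,\gamma]$ has class $\pm2\gamma$, so it also generates. It is represented by the boundary $\eta$ of a disk $D$ formed from two small meridian disks and a thin band. By general position, we may take $D$ to be disjoint from $\tau D$.

A lift of $\tau$ to the double branched cover reverses orientation, and so it negates the linking form. It therefore acts on $\ZZ/5$ by a square root of $-1$, and
\begin{equation}\label{eq:two}
[\tau\eta]=\pm2[\eta]\in A(E).
\end{equation}

For a knot $J$, form $E(J)$ by tying $J$, with zero framing, into the two strands of $E$ that pass through $D$, and making the symmetric change at $\tau D$. Then $E(J)$ is strongly negative amphichiral. It is the satellite of $E$ with companion $J$ along $\eta$ and the mirror image of $J$ along $\tau\eta$.

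Put $n=12g+1$. For a positive integer $N$ to be chosen below, let $J_i$ be the connected sum of $2^iN$ copies of the torus knot $T_{2,5}$, and set
\[
K=E(J_1)\,\#\cdots\#\,E(J_n),\qquad K_0=E\,\#\cdots\#\,E\quad(\text{$n$ summands}).
\]
Theorem \ref{thm:torus} gives $g_t(K)\leq1$. The curves $\eta_i$ and $\tau\eta_i$ have linking number zero with $K_0$. So the standard degree one map $Y_g(K)\to Y_g(K_0)$ identifies $A(K)$ with $A(K_0)\cong(\ZZ/5)^n$, which has basis $[\eta_1],\dots,[\eta_n]$.

Given $\chi$, write $\chi(\eta_i)=a_i/5$, and let $\zeta=e^{2\pi i/5}$. By \eqref{eq:two} and the usual satellite argument \cite{Litherland},
\begin{equation}\label{eq:satellite}
\Bigl|\,\si_g(K,\chi)-\si_g(K_0,\chi)-2\sum_{i=1}^n\bigl(\si_{J_i}(\zeta^{a_i})-\si_{J_i}(\zeta^{2a_i})\bigr)\Bigr|\leq8n.
\end{equation}
To see this, treat the $2n$ curves one at a time. Glue the product of the current $3$-manifold with $I$ to the product of zero surgery on the companion with $I$, identifying a neighborhood of the curve with the surgery solid torus. The representation $\al_{\chi,w}$ extends over this cobordism. On the companion along $\eta_i$, it is the sum of the two characters sending the meridian to $\zeta^{\pm a_i}$, and similarly for $\tau\eta_i$. By the Mayer--Vietoris sequence, the second homology modulo classes from the boundary is a subquotient of the first homology of the solid torus. So the ordinary and twisted signatures have absolute value at most $1$ and $2$. By \eqref{eq:APS}, each curve contributes an error of at most $4$.

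The signature of $T_{2,5}$ is $-2$ at $\zeta^{\pm1}$ and $-4$ at $\zeta^{\pm2}$. Hence
\[
2\sum_{i=1}^n\bigl(\si_{J_i}(\zeta^{a_i})-\si_{J_i}(\zeta^{2a_i})\bigr)=4N\sum_{i=1}^n\varepsilon_i2^i,
\]
where $\varepsilon_i=\pm1$ if $a_i\not\equiv0\pmod 5$ and $\varepsilon_i=0$ otherwise. If $\chi\neq0$, the last sum is a non-zero even integer.

Let $C$ be the maximum of $|\si_g(K_0,\chi)|$ over the finitely many $\chi$. It does not depend on $N$, so we may choose $N$ with $8N>4g+C+8n$. Then \eqref{eq:satellite} gives $|\si_g(K,\chi)|>4g$ for every non-zero $\chi$, and Theorem \ref{thm:CG} shows that $g_s^{\rm top}(K)>g$. Finally, \eqref{eq:zero} implies that $g_t(K)\neq0$, so $g_t(K)=1$.
\end{proof}

\end{document}
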